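\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Tr}{Tr}

\title[Large sets of subspace designs]{Large sets of subspace designs\\
by pigeonhole and trace duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

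\begin{document}

\begin{abstract}
Braun, Kiermaier, Kohnert and Laue proved that a large set $\LS_q[N](2,3,6)$ gives rise to large sets $\LS_q[N](2,k,v)$ for all $v\equiv 2$ and $k\equiv 3\pmod 4$ with $3\le k\le v-3$. In this article, these large sets are defined in a single step and verified by the pigeonhole principle.

The known starting points of the series were halvings for $q=3$ and $q=5$, both found by computer. We replace them by a short argument with the trace form of $\GF(q^6)$, which gives a halving $\LS_q[2](2,3,6)$, and hence the whole series, for every odd prime power $q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Nontrivial subspace designs with $t=2$ go back to Thomas \cite{Thomas}. Large sets of such designs were first obtained by computer: an $\LS_3[2](2,3,6)$ in \cite{Braun} and an $\LS_2[3](2,3,8)$ in \cite{BKOW}.

For block designs, recursive constructions of large sets are due to Teirlinck \cite{Teirlinck} and to Ajoodani-Namini and Khosrovshahi \cite{AK}. Braun, Kiermaier, Kohnert and Laue \cite{BKKL} transferred the latter method to subspaces. Their main theorem extends any $\LS_q[N](2,3,6)$ to a two-parameter series. They also found an $\LS_5[2](2,3,6)$ by computer, and so obtained infinitely many halvings for $q\in\{3,5\}$. The same recursion method was applied in \cite{KLW} to the case $q=2$, $N=3$.

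In \cite[Sect.~7]{BKKL}, the authors ask for a construction of $\LS_q[2](2,3,6)$ without a computer, if possible for all odd $q$. We are not aware of an earlier answer.

\subsection{Overview}
We give a short proof of the main theorem of \cite{BKKL}, for all $q$ and $N$ (Theorem~\ref{thm:main}). The pivot pattern of a subspace is cut at every fourth pivot and every fourth non-pivot. Each piece is then small enough to get a color from the given $\LS_q[N](2,3,6)$, and the colors are added modulo $N$. If the subspace is required to contain a given $2$-subspace, some piece is still free in at least four dimensions. This piece alone makes the sum uniformly distributed.

Three ingredients come from earlier work. Decomposing the Gra{\ss}mannian by pivot patterns is Kohnert's lattice path technique from \cite{BKKL}. Adding colors is the cyclic case of the Latin square construction in \cite[Lemma~4.10]{BKKL}, a $q$-analog of a lemma in \cite{AK}. The colorings of the pieces are the derived and residual large sets of \cite{KL}; we reprove what we need. The simplification comes from making all cuts at once, at pivots and non-pivots alike. The two inductions and the case analysis modulo $4$ in \cite{BKKL} are thereby replaced by one inequality, and the calculus of joins with its incidence formulas is not needed.

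We also construct an $\LS_q[2](2,3,6)$ for every odd $q$ (Theorem~\ref{thm:halving}), which answers the question above. So the infinite series no longer depend on a computation. Beyond linear algebra, the only result used without proof is the classical Fact~\ref{fact:klein}, and the proof of Theorem~\ref{thm:main} does not use it.

\subsection{Outline}
Section~\ref{sect:prelim} fixes the notation. Section~\ref{sect:cells} describes the cuts, and Section~\ref{sect:small} colors the pieces. Section~\ref{sect:halvings}, which is independent of these two, constructs the halvings in dimension $6$. The main theorem and the resulting series follow in Section~\ref{sect:series}, and two open questions in Section~\ref{sect:conclusion}.

\section{Preliminaries}
\label{sect:prelim}
Throughout, $V$ is a vector space of finite dimension $v$ over $\GF(q)$. The set of its $k$-subspaces is the Gra{\ss}mannian $\gauss{V}{k}$, of size $\gauss{v}{k}$.

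\subsection{Large sets as colorings}
A \emph{$t$-$(v,k,\lambda)_q$ subspace design} is a subset of $\gauss{V}{k}$ having exactly $\lambda$ members through each $t$-subspace. A \emph{large set} $\LS_q[N](t,k,v)$ is a partition of $\gauss{V}{k}$ into $N$ such designs with the same $\lambda$. For $N=2$ it is a \emph{halving}.

\begin{defn}
The \emph{star} of a subspace $T\le V$ is
\[
\cS_k(T)=\Bigl\{K\in\gauss{V}{k} \Bigm| T\le K\Bigr\}.
\]
A \emph{coloring} is a map to $\Z/N\Z$. It is \emph{balanced} on a (possibly empty) set if it takes all $N$ values equally often there.
\end{defn}

All stars of $t$-subspaces have the same size. Hence an $\LS_q[N](t,k,v)$ amounts to a coloring of $\gauss{V}{k}$ that is balanced on the star of every $t$-subspace. We will use the following observation: if every element of a set $\cX$ lies in the same positive number of members of a family of subsets of $\cX$, then a coloring that is balanced on each member is balanced on $\cX$.

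\subsection{The Klein quadric}
The following description of the planes on a quadric is standard, see \cite[Ch.~11 and~12]{Taylor}.

\begin{fact}
\label{fact:klein}
Let $q$ be odd and $v=6$. If a nondegenerate symmetric bilinear form on $V$ has totally isotropic $3$-subspaces, then they fall into two families such that
\begin{enumerate}[(a)]
\item each totally isotropic $2$-subspace lies in exactly one member of each family;
\item two members of the same family have nonzero intersection.
\end{enumerate}
\end{fact}

\section{A decomposition of the Gra{\ss}mannian into cells}
\label{sect:cells}
Let $\{\mathbf 0\}=U_0\le U_1\le\dots\le U_r=V$ be a chain with factors $W_i=U_i/U_{i-1}$. The \emph{pieces} of a subspace $K\le V$ are
\[
K_i=\bigl((K\cap U_i)+U_{i-1}\bigr)/U_{i-1}\le W_i\qquad(1\le i\le r).
\]
Their dimensions $\dim(K\cap U_i)-\dim(K\cap U_{i-1})$ add up to $\dim K$.

\begin{defn}
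The \emph{cell} given by the chain and by integers $k_1,\dots,k_r$ is the set of all $K\le V$ with $\dim K_i=k_i$ for every $i$.
\end{defn}

\begin{lem}
\label{lem:fibers}
Let $\cX$ be such a cell and let $T\le V$ have the pieces $T_i$. Under the map
\[
\{K\in\cX\mid T\le K\}\to\cS_{k_1}(T_1)\times\dots\times\cS_{k_r}(T_r),
\quad K\mapsto(K_1,\dots,K_r),
\]
where the $i$-th star is taken in $W_i$, all elements of the product have the same number of preimages.
\end{lem}

\begin{proof}
For each $i$, extend a complement of $T\cap U_{i-1}$ in $T\cap U_i$ to a complement of $U_{i-1}$ in $U_i$, and identify the latter with $W_i$. Then $V=\bigoplus W_i$ and $T=\bigoplus T_i$. Consider the maps $g=\bigoplus g_i$ with $g_i\in\GL(W_i)$ and $g_iT_i=T_i$. They fix $T$ and all $U_i$, and $(gK)_i=g_iK_i$. So they permute the fibers. They do so transitively, because the stabilizer of $T_i$ in $\GL(W_i)$ is transitive on $\cS_{k_i}(T_i)$.
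\end{proof}

\begin{lem}
\label{lem:cut}
Let $v=4m+2$, $k\equiv3\pmod 4$ and $3\le k\le v-3$. Then $\gauss{V}{k}$ is a disjoint union of cells, each with its own chain, such that
\begin{enumerate}[(a)]
\item $r=2m-1$, and $\dim W_i=1$ for all even $i$;
\item $k_i\le3$ and $\dim W_i-k_i\le3$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a maximal chain $V_0<V_1<\dots<V_v$ in $V$. To a $k$-subspace $K$ assign the binary word of length $v$ whose $j$-th letter is
\[
\dim(K\cap V_j)-\dim(K\cap V_{j-1}).
\]
It has $k$ ones and $v-k$ zeros. Mark the 4th, 8th, 12th, \dots\ one and the 4th, 8th, 12th, \dots\ zero. There are $\frac{k-3}{4}+\frac{v-k-3}{4}=m-1$ marks. Write the word as $s_1s_2\cdots s_{2m-1}$, where $s_2,s_4,\dots$ are the marked letters and $s_1,s_3,\dots$ are the possibly empty unmarked stretches. Each $s_i$ has at most three ones and at most three zeros.

Permuting the letters inside each $s_i$ does not move the marks, so these permutations divide the words into equivalence classes. For a given class, let $k_i$ be the number of ones in $s_i$, and let $U_i=V_j$, where $j$ is the length of $s_1\cdots s_i$. For any $K$, the dimension of $K_i$ is the number of ones that its word has in the positions of $s_i$. Hence the subspaces whose word lies in the class are exactly the members of the cell given by the $U_i$ and the $k_i$.
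\end{proof}

\begin{ex}
For $v=14$ and $k=7$, the word $10110\,\underline{1}\,01\,\underline{0}\,01001$ is marked as indicated. Its cell has factors of dimensions $5,1,2,1,5$ and pieces of dimensions $3,1,1,0,2$.
\end{ex}

\section{Colorings of small Gra{\ss}mannians}
\label{sect:small}
The next lemma collects the derived and residual large sets \cite{KL} of an $\LS_q[N](2,3,6)$. In terms of codimension, they all satisfy the same condition.

\begin{lem}
\label{lem:small}
Assume that an $\LS_q[N](2,3,6)$ exists. Let $a,b\in\{0,1,2,3\}$ and $\dim W=a+b$. Then $\gauss{W}{a}$ has a coloring that is balanced on $\cS_a(S)$ for every $S\le W$ of codimension at least $4$.
\end{lem}

\begin{proof}
For $a=b=3$, take the given large set. If $\dim S\le2$, then the stars of the $2$-subspaces through $S$ cover all elements of $\cS_3(S)$ equally often, so the coloring is balanced on $\cS_3(S)$.

To lower $b$ by one while $a=3$, restrict the coloring to a hyperplane $H$ of $W$. Let $S\le H$ have codimension at least $4$ in $H$. In $W$, the coloring is balanced on $\cS_3(S)$ and on $\cS_3(S+\langle x\rangle)$ for each $x\in W\setminus H$. The latter stars cover each $K\in\cS_3(S)$ with $K\not\le H$ exactly $q^3-q^2$ times, and they cover nothing else. So the coloring is balanced on these $K$, and therefore also on the remaining ones, which form the star of $S$ in $H$.

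Once $b$ has the desired value, lower $a$ by one as often as necessary: pass to $W/P$ for a $1$-subspace $P$ and give $K/P$ the color of $K$. This preserves stars and codimensions.
\end{proof}

\section{Halvings in dimension six}
\label{sect:halvings}
In this section we prove:

\begin{thm}
\label{thm:halving}
An $\LS_q[2](2,3,6)$ exists for every odd prime power $q$.
\end{thm}

Call a set $\mathcal B$ of $3$-subspaces \emph{halvable} if there is a map $f\colon\mathcal B\to\{1,-1\}$ whose sum over $\mathcal B\cap\cS_3(T)$ is zero for every $2$-subspace $T$. A disjoint union of halvable sets is halvable. We have to show that $\gauss{V}{3}$ is halvable.

Let $F=\GF(q)\subset L=\GF(q^3)\subset V=\GF(q^6)$, and let $\Tr\colon V\to F$ be the trace. For each $c$ in the multiplicative group $V^*$, the symmetric bilinear form $\Tr(cxy)$ is nondegenerate. We write $\perp$ for orthogonality with respect to $\Tr(xy)$, so that $(cK)^\perp=c^{-1}K^\perp$. The totally isotropic $3$-subspaces of $\Tr(cxy)$ form the set
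\[
\cQ_c=\Bigl\{K\in\gauss{V}{3}\Bigm| cK=K^\perp\Bigr\},
\]
which depends only on $cF^*$. Put
\[
\cQ=\bigcup_{c\in V^*}\cQ_c\qquad\text{and}\qquad\cR=\gauss{V}{3}\setminus\cQ .
\]
Theorem~\ref{thm:halving} is the combination of the next two lemmas.

\begin{lem}
\label{lem:R}
The set $\cR$ is halvable.
\end{lem}

\begin{proof}
The map $\perp$ induces an involution on the set of orbits $\{cK\mid c\in V^*\}$ of $3$-subspaces, and the union of the fixed orbits is $\cQ$. So the orbits in $\cR$ are interchanged in pairs. In each pair, let $f$ be $1$ on one orbit and $-1$ on the other.

Fix a $2$-subspace $T=\langle x,y\rangle$, and let $K=\langle x,y,z\rangle\in\cR$. As $K\notin\cQ$, no $c\in V^*$ is orthogonal to all of
\[
x^2,\quad xy,\quad y^2,\quad xz,\quad yz,\quad z^2 .
\]
These six elements are therefore a basis of $V$. Up to a factor in $F^*$, there is then a unique $c\in V^*$ orthogonal to the first five, that is, with $\Tr(cTK)=0$. Define
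\[
K'=c^{-1}K^\perp .
\]
Then $T\le K'$, $K'\in\cR$ and $f(K')=-f(K)$. Moreover, $\Tr(cTK')=\Tr(TK^\perp)=0$ since $T\le K$. So $K'$ determines the same $c$, and $K''=c^{-1}(c^{-1}K^\perp)^\perp=K$. Thus $K\mapsto K'$ is a sign-reversing involution of $\cR\cap\cS_3(T)$.
\end{proof}

\begin{lem}
\label{lem:Q}
For odd $q$, the set $\cQ$ is halvable.
\end{lem}

\begin{proof}
Suppose that $K\in\cQ_c\cap\cQ_d$ with $c/d\notin F$. Then $(c/d)K=K$, so $K$ is a vector space over the field $F(c/d)$. The degree of this field over $F$ divides $\dim K=3$. Hence $F(c/d)=L$, and $K$ is an $L$-subspace of $V$.

It follows that $\cQ$ is the disjoint union of the sets $\cQ_C=\bigcup_{c\in C}\cQ_c$, where $C$ runs through the cosets of $L^*$ in $V^*$. It suffices to halve one such set. Let $c_1,\dots,c_n$ represent $C$ modulo $F^*$, and note that $n=q^2+q+1$ is odd. Let $\mathcal L$ be the set of $L$-subspaces in $\cQ_C$. A member $K$ of $\mathcal L$ lies in every $\cQ_{c_i}$, as $c_iK$ does not depend on $i$. By the first paragraph, any other member of $\cQ_C$ lies in exactly one $\cQ_{c_i}$.

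Let $f_i$ be $1$ on one family of $\cQ_{c_i}$, $-1$ on the other, and $0$ outside $\cQ_{c_i}$ (so $f_i=0$ if $\cQ_{c_i}$ is empty). By Fact~\ref{fact:klein}(a), $f_i$ sums to zero over the star of every $2$-subspace. The members of $\mathcal L$ have dimension $1$ over $L$, so any two intersect trivially. By Fact~\ref{fact:klein}(b), each family of $\cQ_{c_i}$ contains at most one of them. After replacing some of the $f_i$ by $-f_i$, we may therefore assume that all $f_i$ agree on $\mathcal L$. Since $n$ is odd,
\[
f=f_1-f_2+f_3-\dots+f_n
\]
takes only the values $\pm1$ on $\cQ_C$. It vanishes elsewhere, and it sums to zero over the star of every $2$-subspace.
\end{proof}

\begin{rem}
That the two families of a hyperbolic quadric form a subspace trade is well known; see \cite{Krotov}, where the example is traced back to James. The pairing of orbits in Lemma~\ref{lem:R} is a form of the Gale transform of six points in the plane \cite{EP}, and the map $K\mapsto K'$ was suggested by the classical Geiser involution defined by the quadrics through six points in space. The members of $\cR$ are max-span Sidon spaces in the sense of \cite{RRT}.
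\end{rem}

\section{The infinite series}
\label{sect:series}

\begin{thm}[{\cite[Sect.~6]{BKKL}}]
\label{thm:main}
Assume that an $\LS_q[N](2,3,6)$ exists. Then an $\LS_q[N](2,k,v)$ exists whenever $v\equiv2\pmod4$, $k\equiv3\pmod4$ and $3\le k\le v-3$.
\end{thm}

\begin{proof}
Write $v=4m+2$. We color each cell $\cX$ of Lemma~\ref{lem:cut} separately. By part~(b) of that lemma, each $\gauss{W_i}{k_i}$ has a coloring $\gamma_i$ as in Lemma~\ref{lem:small}. For $K\in\cX$, put
\[
\gamma(K)=\gamma_1(K_1)+\dots+\gamma_{2m-1}(K_{2m-1})\in\Z/N\Z .
\]
Let $T$ be a $2$-subspace of $V$. Then
\[
\sum_{i=1}^{2m-1}\dim(W_i/T_i)=v-2=4m>3m+(m-1).
\]
The $m-1$ terms with even index are at most $1$, so one of the other $m$ terms, say $\dim(W_j/T_j)$, is at least $4$. Hence $\gamma_j$ is balanced on $\cS_{k_j}(T_j)$. Varying the $j$-th coordinate with all others fixed, we see that $\gamma_1+\dots+\gamma_{2m-1}$ is balanced on $\prod_i\cS_{k_i}(T_i)$. By Lemma~\ref{lem:fibers}, $\gamma$ is balanced on $\cX\cap\cS_k(T)$. This holds for every cell, so $\gamma$ is balanced on $\cS_k(T)$.
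\end{proof}

Theorems~\ref{thm:halving} and~\ref{thm:main} together give the following corollary. Its cases $q=3$ and $q=5$ are the two series of \cite{BKKL}.

\begin{cor}
\label{cor:series}
Let $q$ be an odd prime power, $v\equiv2\pmod4$, $k\equiv3\pmod4$ and $3\le k\le v-3$. Then there is a halving $\LS_q[2](2,k,v)$, and hence a $2$-$\bigl(v,k,\gauss{v-2}{k-2}/2\bigr)_q$ subspace design. In particular, infinitely many large sets with $t=2$ and $N>1$ exist over every finite field of odd order.
\end{cor}

\section{Conclusion}
\label{sect:conclusion}
The arguments above leave the following two questions open.
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:main} holds for every $N$, but both the involution and the two families in Section~\ref{sect:halvings} are tied to $N=2$. Is there a similar construction of an $\LS_q[N](2,3,6)$ with $N>2$? The case $N=q^2+1$ is asked for in \cite{BKKL}.
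\item Lemma~\ref{lem:R} uses that the symmetric square of a $k$-dimensional space has dimension $2k$, which is true only for $k=3$. Can another involution take its place and give halvings $\LS_q[2](k-1,k,2k)$ for some $k>3$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AK}
S.~Ajoodani-Namini and G.~B. Khosrovshahi, \emph{More on halving the complete designs}, Discrete Math. \textbf{135} (1994), 29--37.

\bibitem{Braun}
M.~Braun, \emph{Some new designs over finite fields}, Bayreuth. Math. Schr. \textbf{74} (2005), 58--68.

\bibitem{BKKL}
M.~Braun, M.~Kiermaier, A.~Kohnert and R.~Laue, \emph{Large sets of subspace designs}, J. Combin. Theory Ser. A \textbf{147} (2017), 155--185; arXiv:1411.7181.

\bibitem{BKOW}
M.~Braun, A.~Kohnert, P.~R.~J. \"Osterg{\aa}rd and A.~Wassermann, \emph{Large sets of $t$-designs over finite fields}, J. Combin. Theory Ser. A \textbf{124} (2014), 195--202; arXiv:1305.1455.

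\bibitem{EP}
D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173; arXiv:math/9807127.

\bibitem{KL}
M.~Kiermaier and R.~Laue, \emph{Derived and residual subspace designs}, Adv. Math. Commun. \textbf{9} (2015), 105--115; arXiv:1405.5432.

\bibitem{KLW}
M.~Kiermaier, R.~Laue and A.~Wassermann, \emph{A new series of large sets of subspace designs over the binary field}, Des. Codes Cryptogr. \textbf{86} (2018), 251--268; arXiv:1603.06976.

\bibitem{Krotov}
D.~S. Krotov, \emph{The minimum volume of subspace trades}, Discrete Math. \textbf{340} (2017), 2723--2731; arXiv:1512.02592.

\bibitem{RRT}
R.~M. Roth, N.~Raviv and I.~Tamo, \emph{Construction of Sidon spaces with applications to coding}, IEEE Trans. Inform. Theory \textbf{64} (2018), 4412--4422; arXiv:1705.04560.

\bibitem{Taylor}
D.~E. Taylor, \emph{The geometry of the classical groups}, Heldermann, Berlin, 1992.

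\bibitem{Teirlinck}
L.~Teirlinck, \emph{Locally trivial $t$-designs and $t$-designs without repeated blocks}, Discrete Math. \textbf{77} (1989), 345--356.

\bibitem{Thomas}
S.~Thomas, \emph{Designs over finite fields}, Geom. Dedicata \textbf{24} (1987), 237--242.

\end{thebibliography}

\end{document}
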